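\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\setlist[enumerate]{label=\textit{(\roman*)},nosep,leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal stability of non-autonomous Schrödinger equations]{On the optimal time regularity and stability bound for non-autonomous Schrödinger equations, with applications to quantum control}
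\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q41, 47D06, 81Q93}

\begin{document}

\begin{abstract}
We determine exactly which moduli of continuity in time guarantee that Hamiltonians with constant form domain generate a stable unitary dynamics. For the usual moduli the criterion is Osgood's condition, so it admits log-Lipschitz Hamiltonians of unbounded variation. For each admissible modulus, and with an additional term of bounded variation, we bound the distance between two propagators by an explicit function of the $L^1$ distance between their generators. The bound is optimal up to constants. It extends the stability theorem of Balmaseda, Lonigro and Pérez-Pardo and corrects the dependence of its constant on the jumps of the generators. As an application, we prove uniform convergence of Galerkin approximations for quantum control systems with form-bounded interactions.
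\end{abstract}

\maketitle

\section{Introduction}

This article concerns two questions about the Schrödinger equation $i\dot\psi=H(t)\psi$ for semibounded Hamiltonians with a constant form domain $\Hs^+$. How irregular may $H$ be in time if the equation is to define a unitary propagator? And how does the propagator then depend on $H$?

For continuously differentiable forms, existence goes back to Kisyński~\cite{Kis64} and Simon~\cite{Sim71}. Stability was studied by Kato~\cite{Kat73} and Sloan~\cite{Slo81}. More recently, Balmaseda, Lonigro and Pérez-Pardo~\cite[Theorem~3.10]{BLP24} considered piecewise $C^2$ forms and gave the bound
\begin{equation}\label{eq:BLP}
\norm{U_1(t,s)-U_2(t,s)}_{+,-}\le L\varepsilon,\qquad \varepsilon=\int_s^t\norm{H_1(\tau)-H_2(\tau)}_{+,-}\,\dd\tau ,
\end{equation}
where $\norm{\cdot}_{+,-}$ is the norm of operators from $\Hs^+$ to its dual. When the operator domain is constant, bounded variation is sufficient for existence and continuous dependence~\cite{Kat53,BCC20}. Hölder continuity is not sufficient for classical solutions~\cite{SG17}, although in that counterexample a unitary propagator still exists. The abstract results we know that go below bounded variation need further structure, such as bounded perturbations or commutator estimates; see~\cite[Appendix~C]{AB12} and~\cite{Mag26}.

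We answer both questions without such structure. Let $H$ be the sum of a term with total variation at most $M$ and a term with modulus of continuity $\omega$. The decisive quantity is
\[
\omega_*(r)=\Bigl(r\int_0^r\frac{\omega(\rho)^2}{\rho^2}\,\dd\rho\Bigr)^{1/2}.
\]
If $\int_0^1\dd r/\omega_*(r)=\infty$, then Theorem~\ref{thm:main} provides a unique propagator and the bound
\[
\norm{U_1(t,s)-U_2(t,s)}_{+,-}\le Ce^{KM}\,\Theta_{K|t-s|}(\varepsilon),
\]
where $\Theta$ is the flow of $\dot r=\omega_*(r)$. This is linear in $\varepsilon$ for Lipschitz $\omega$, and a power of $\varepsilon$ for log-Lipschitz $\omega$. Theorem~\ref{thm:optimal} gives the converse. If the integral is finite, a state can escape to infinite energy in finite time, and no stability bound holds. If it is infinite, there is a lower bound of the same form in $M$, $|t-s|$ and $\varepsilon$.

Our $M$ includes the jumps of $H$. In~\cite{BLP24} the constant in~\eqref{eq:BLP} is asserted to be independent of them, and Proposition~\ref{prop:jumps} shows that this assertion is false. With the jumps counted, \eqref{eq:BLP} holds for all forms of bounded variation and with a smaller constant; see Proposition~\ref{prop:BV}.

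Below bounded variation there is no uniform energy estimate, so the usual argument by Duhamel's formula is unavailable. We instead smooth the state by a heat flow whose generator, at heat time $r$, is the average of $H$ over a time window of length $r$. Hardy's inequality then yields a transport inequality for the part of the state that lies at high energy.

Several ingredients have precedents. Averaging coefficients on a time scale tied to the frequency is the method of Colombini, De Giorgi and Spagnolo for wave equations~\cite{CDS79}; see also~\cite{CL95}. Commutators are estimated along a heat flow in~\cite{AT14,IO16}. Osgood's condition is the known threshold for backward uniqueness of parabolic equations~\cite{DP05}. Counterexamples that pass a solution through successively higher modes go back to Pliś~\cite{Pli63}.

Section~\ref{sec:prelim} fixes the notation and the notion of solution. Section~\ref{sec:dynamics} proves the stability theorem and its optimality. Section~\ref{sec:control} contains the applications to control, and Section~\ref{sec:remarks} discusses the scope of the results.

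\section{Mathematical Preliminaries}\label{sec:prelim}

Let $\Hs$ be a separable complex Hilbert space, with scalar product antilinear in the first argument, and let $A_0\ge1$ be self-adjoint. The norms $\norm{\Phi}_\pm=\norm{A_0^{\pm1/2}\Phi}$ define the scale $\Hs^+\subset\Hs\subset\Hs^-$. We also write $\scalar{\cdot}{\cdot}$ for the pairing between $\Hs^+$ and $\Hs^-$. The norm of $\mathcal B(\Hs^a,\Hs^b)$ is denoted by $\norm{\cdot}_{a,b}$, where $\Hs^0=\Hs$. Throughout, $I$ is a compact interval.

\begin{definition}\label{def:hamiltonian}
A \emph{time-dependent Hamiltonian with constant form domain} is a Bochner measurable map $H\colon I\to\mathcal B(\Hs^+,\Hs^-)$ with Hermitian values such that, for some $c\ge1$ and $m\in\R$,
\begin{equation}\label{eq:coercive}
c^{-2}\norm{\Phi}_+^2\le\scalar{\Phi}{(H(t)+m)\Phi}\le c^2\norm{\Phi}_+^2,\qquad t\in I,\ \Phi\in\Hs^+.
\end{equation}
\end{definition}

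Condition~\eqref{eq:coercive} corresponds to (A1) and (A3) of~\cite[Assumption~3.4]{BLP24}, with $m+1$ renamed $m$. If $\Pi$ is an orthogonal projection commuting with $A_0$, then the truncation
\begin{equation}\label{eq:truncation}
H^\Pi(t)=\Pi H(t)\Pi+(A_0-m)(1-\Pi)
\end{equation}
satisfies~\eqref{eq:coercive} with the same constants.

As we shall have no bound in $\Hs^+$, we define solutions by closure, in the manner of Friedrichs~\cite{Fri44}.

\begin{definition}\label{def:solution}
Let $\eta\ge0$. A bounded measurable function $\phi\colon I\to\Hs^+$ is an \emph{$\eta$-solution} for $H$ if
\[
f(t)=\phi(t)+i\int_{\min I}^tH(\tau)\phi(\tau)\,\dd\tau
\]
takes values in $\Hs$ and has total variation at most $\eta$ in $\Hs$. A \emph{weak solution} is a $0$-solution.

A function $\psi\colon I\to\Hs$ is a \emph{generalised solution} if for every $\eta>0$ there is an $\eta$-solution $\phi$ with $\sup_t\norm{\psi(t)-\phi(t)}\le\eta$. It has \emph{profile} $b\colon(0,\infty)\to(0,\infty)$ if $\phi$ can always be chosen with $\sup_t\norm{\phi(t)}_+\le b(\eta)$.
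\end{definition}

Generalised solutions form a vector space that is closed under uniform limits, and they restrict to subintervals. They include the weak solutions, in particular those constructed in~\cite{Kis64,Sim71,BLP24}. By the next lemma they are determined by their value at one time.

\begin{lemma}\label{lem:unique}
Every generalised solution is continuous in $\Hs$ and has constant norm. Its modulus of continuity is bounded in terms of its profile, $c$ and $m$.
\end{lemma}

\begin{proof}
Let $\phi$ be an $\eta$-solution and let $s<t$. Extend $\phi$ and $f$ from $[s,t]$ to $\R$ by their endpoint values, and extend $H\phi$ by zero. Denote mollification at scale $h$ by a subscript. Then $\dot\phi_h=-i(H\phi)_h+\dot f_h$ and $\int\norm{\dot f_h}\le\eta$, so
\[
\norm{\phi(t)}^2-\norm{\phi(s)}^2=2\operatorname{Im}\int_\R\scalar{\phi_h}{(H\phi)_h}+2\operatorname{Re}\int_\R\scalar{\phi_h}{\dot f_h}.
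\]
As $h\to0$, the first integral tends to the real number $\int_s^t\scalar{\phi}{H\phi}$. Thus the left side has modulus at most $2\eta\sup\norm{\phi}$. Letting $\eta\to0$ proves conservation of the norm.

Next, for $\Delta=\phi(t)-\phi(s)$, the definition of $f$ gives
\[
\norm{\Delta}^2\le\eta\norm{\Delta}+2(c^2+|m|)\,b(\eta)^2|t-s|.
\]
Hence $\norm{\psi(t)-\psi(s)}\le3\eta+b(\eta)\bigl(2(c^2+|m|)|t-s|\bigr)^{1/2}$ for every $\eta>0$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $H_k$ and $H$ satisfy~\eqref{eq:coercive} with the same constants. Suppose that, for each $\Phi\in\Hs^+$, $H_k(t)\Phi\to H(t)\Phi$ in $\Hs^-$ for almost every $t$. Let $\psi_k$ be generalised solutions for $H_k$ with a common profile $b$, such that $\psi_k(s)$ converges in $\Hs$ for some $s$.

Then $\psi_k$ converges uniformly in $\Hs$ to a generalised solution for $H$ with profile $b$. If the $\psi_k$ are weak solutions and are uniformly bounded in $\Hs^+$, the limit is a weak solution.
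\end{lemma}

\begin{proof}
By Lemma~\ref{lem:unique}, the $\psi_k$ are bounded and equicontinuous. Every subsequence therefore has a further subsequence along which $\psi_k(t)\rightharpoonup\psi(t)$ in $\Hs$ for all $t$.

Fix $\eta>0$, and let $\phi_k,f_k$ be as in Definition~\ref{def:solution}. For $\Phi\in\Hs^+$, the functions $\scalar{\Phi}{\phi_k(\cdot)}$ are uniformly bounded and have uniformly bounded variation. By Helly's selection theorem and a diagonal argument, we may assume that $\phi_k(t)\rightharpoonup\phi(t)$ in $\Hs^+$ for every $t$. The limit is measurable, with $\norm{\phi}_+\le b(\eta)$ and $\norm{\psi-\phi}\le\eta$.

We have $\scalar{H_k\Phi}{\phi_k}\to\scalar{H\Phi}{\phi}$ boundedly and almost everywhere. Hence $f_k(t)\rightharpoonup f(t)$ in $\Hs^-$, where $f$ is associated with $\phi$ and $H$. Since $\norm{f_k(t)}\le b(\eta)+\eta$, the convergence is also weak in $\Hs$. By lower semicontinuity, $f$ has variation at most $\eta$.

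Thus $\psi$ is a generalised solution with profile $b$. It is determined by $\psi(s)$, so the whole sequence converges weakly. Conservation of the norm makes the convergence strong, and equicontinuity makes it uniform. The last assertion follows from the same argument with $\eta=0$.
\end{proof}

It remains to introduce the measure of time regularity.

\begin{definition}\label{def:modulus}
A \emph{modulus} is a continuous nondecreasing function $\omega\colon[0,\infty)\to[0,\infty)$, vanishing exactly at $0$, such that $\ell(r)=\omega(r)/r$ is nonincreasing. Put
\[
S(r)=\int_0^r\ell(\rho)^2\,\dd\rho\in(0,\infty],\qquad\omega_*(r)=\sqrt{rS(r)} .
\]
With the convention $1/\infty=0$, we call $\omega$ \emph{admissible} if
\begin{equation}\label{eq:osgood}
\int_0^1\frac{\dd r}{\omega_*(r)}=\infty .
\end{equation}
In that case we define $\Theta_\tau(\varepsilon)$, for $\tau\ge0$ and $\varepsilon>0$, by
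\[
\int_\varepsilon^{\Theta_\tau(\varepsilon)}\frac{\dd r}{\omega_*(r)}=\tau,
\]
and we set $\Theta_\tau(0)=0$.
\end{definition}

Since $S(r)\ge r\ell(r)^2$, we have $\omega\le\omega_*$. If $S$ is finite, then $\omega_*$ is itself a modulus. It grows at most linearly, so $\Theta$ is well defined. The function $\Theta$ is nondecreasing in both arguments, and~\eqref{eq:osgood} makes it continuous at $\varepsilon=0$. From $\omega_*(\lambda r)\ge\lambda\omega_*(r)$ for $0<\lambda\le1$ we obtain
\begin{equation}\label{eq:theta_scaling}
\Theta_\tau(\lambda\varepsilon)\ge\lambda\,\Theta_\tau(\varepsilon),\qquad0<\lambda\le1 .
\end{equation}

\begin{remark}\label{rem:moduli}
Suppose that $\omega(r)/r^\alpha$ is nondecreasing near $0$ for some $\alpha>1/2$. Then $\omega\le\omega_*\le(2\alpha-1)^{-1/2}\omega$ near $0$. Admissibility is therefore Osgood's condition $\int_0^1\dd r/\omega(r)=\infty$, and for small $\varepsilon$ the flows of $\omega$ and $\omega_*$ agree up to a bounded factor in $\tau$. Three examples are
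\[
\begin{array}{l|l}
\omega(r)\text{ near }0&\text{flow of }\omega\text{ from }\varepsilon\text{ at time }\tau\\\hline
r&e^\tau\varepsilon\\
r\log(1/r)&\varepsilon^{\exp(-\tau)}\\
r\log(1/r)\log\log(1/r)&\exp\bigl(-(\log(1/\varepsilon))^{\exp(-\tau)}\bigr).
\end{array}
\]
The moduli $r(\log(1/r))^{1+\delta}$, $\delta>0$, and $r^\alpha$, $0<\alpha<1$, are not admissible.

For general moduli, Osgood's condition is strictly weaker than~\eqref{eq:osgood}. To see this, construct $\omega$ from $r=1$ downwards, alternating two kinds of intervals. On the first kind, keep $\ell$ constant until $\omega$ has been halved and the interval contributes at least $1$ to $\int\dd r/\omega$. On the second, keep $\omega$ constant until $\omega(r)\ge\sqrt r$. Osgood's condition holds, but $S(r)\ge1$ for arbitrarily small $r$, so $S\equiv\infty$.
\end{remark}

\section{Hamiltonian forms and quantum dynamics}\label{sec:dynamics}

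\subsection{Stability}

We work with the following class.

\begin{assumption}\label{ass}
Fix $c\ge1$, $m\in\R$, $M\ge0$ and a modulus $\omega$. The Hamiltonian $H$ satisfies:
\begin{enumerate}[label=\textit{(A\arabic*)}]
\item the bounds~\eqref{eq:coercive};
\item $H=B+V$, where $B,V\colon I\to\mathcal B(\Hs^+,\Hs^-)$ have Hermitian values, $B$ has total variation at most $M$, and $\norm{V(t)-V(s)}_{+,-}\le\omega(|t-s|)$ for all $s,t\in I$.
\end{enumerate}
\end{assumption}

\begin{remark}
Every Hamiltonian covered by~\cite[Assumption~3.4]{BLP24} belongs to this class with $V=0$, once it is taken one-sided continuous at its jumps. Our $M$ is the constant $M$ of that paper plus the sum of the norms of the jumps.
\end{remark}

In this subsection $\omega$ is admissible and $T>0$ is the length of $I$. We define $r_0>0$ by
\[
\omega_*(r_0)=\frac1{2c^2}.
\]
The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $c$.

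We begin with a weight adapted to $\omega$ and $T$. Put
\[
\ell_T=\sqrt{\ell^2+T^{-2}},\qquad S_T(r)=\int_0^r\ell_T^2,\qquad\gamma=\frac{\ell_T}{S_T}.
\]

\begin{lemma}\label{lem:weight}
The weight $\gamma$ has the following properties.
\begin{enumerate}
\item $r\gamma(r)\le T$ and $\omega(r)\gamma(r)\le1$.
\item If $x\in L^2(0,R)$ and $y(r)=\gamma(r)\int_0^r\ell_Tx$, then $\norm{y}_{L^2(0,R)}\le2\norm{x}_{L^2(0,R)}$.
\item If $\varepsilon,L>0$ and $R=e^L\Theta_{LT}(\varepsilon)$, then $\int_\varepsilon^R\gamma\ge(L-2)T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ell_T$ is nonincreasing, $S_T\ge r\ell_T^2$. This gives (i).

Under the substitution $u=S_T(r)$, $f(u)=x(r)/\ell_T(r)$, assertion (ii) becomes Hardy's inequality $\int_0^a|u^{-1}\int_0^uf|^2\,\dd u\le4\int_0^a|f|^2$.

For (iii), observe that
\[
\frac1{\sqrt{rS_T}}-2\frac{\dd}{\dd r}\sqrt{\frac r{S_T}}=\frac{\sqrt r\,\ell_T^2}{S_T^{3/2}}\le\gamma,\qquad\sqrt{\frac r{S_T}}\le T,\qquad\sqrt{rS_T}\le\omega_*(r)+\frac rT .
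\]
Therefore
\[
\int_\varepsilon^R\gamma\ge\int_\varepsilon^R\frac{\dd r}{\omega_*(r)+r/T}-2T .
\]
The curve $r(\tau)=e^{\tau/T}\Theta_\tau(\varepsilon)$ joins $\varepsilon$ to $R$ in time $LT$. It satisfies $\dot r\ge\omega_*(r)+r/T$, because $\omega_*(r)/r$ is nonincreasing. So the last integral is at least $LT$.
\end{proof}

We first prove the estimates in a setting without domain questions. Call $H$ \emph{regular} if it satisfies Assumption~\ref{ass}, the operator $A_0$ is bounded, and $B,V$ are given as smooth Hermitian-valued functions on $\R$, with $V$ having modulus $\omega$ on $\R$. No constant will depend on $\norm{A_0}$ or on this extra smoothness.

For regular $H$ put $g=\norm{\dot B}_{+,-}$, so that $\int_Ig\le M$, and define
\[
A(t,r)=B(t)+m+\int_0^1V(t+r\theta)\,\dd\theta,\qquad t\in I,\ 0\le r\le r_0 .
\]
For $r>0$ we have
\[
\partial_tA=\dot B(t)+\frac{V(t+r)-V(t)}r,\qquad\partial_rA=\frac1{r^2}\int_t^{t+r}\bigl(V(t+r)-V(\tau)\bigr)\dd\tau .
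\]
Consequently,
\begin{equation}\label{eq:extension}
\norm{A(t,r)-H(t)-m}_{+,-}\le\omega(r),\qquad\norm{\partial_tA}_{+,-}\le g(t)+\ell(r),\qquad\norm{\partial_rA}_{+,-}\le\ell(r).
\end{equation}
By the choice of $r_0$,
\begin{equation}\label{eq:coercive_r}
(2c^2)^{-1}\norm{\Phi}_+^2\le\scalar{\Phi}{A(t,r)\Phi}\le2c^2\norm{\Phi}_+^2 .
\end{equation}
Let $P_t(r,\rho)$, $\rho\le r$, be the heat propagator defined by $\partial_rP_t(r,\rho)=-A(t,r)P_t(r,\rho)$ and $P_t(\rho,\rho)=1$. To a solution of $i\dot\psi=H\psi$ we associate
\[
\chi(t,r)=P_t(r,0)\psi(t),\qquad x(t,r)=\norm{\chi(t,r)}_+,\qquad N(t,r)=\norm{\psi(t)}^2-\norm{\chi(t,r)}^2 .
\]
The quantity $N(t,r)$ plays the role of the mass of $\psi(t)$ at energies above $1/r$.

\begin{lemma}\label{lem:heat}
Let $H$ be regular. Then $\norm{P_t(r,\rho)}_{-,-}=\norm{P_t(r,\rho)^*}_{+,+}\lesssim1$. The function $N$ is nondecreasing in $r$, and
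\begin{equation}\label{eq:N}
N(t,r)\asymp\int_0^rx(t,\rho)^2\,\dd\rho,\qquad r\,x(t,r)^2\lesssim N(t,r)\lesssim r\norm{\psi(t)}_+^2 .
\end{equation}
Moreover, the defect $w=\partial_t\chi+i(A-m)\chi$ satisfies
\begin{equation}\label{eq:defect}
\norm{w(t,r)}_-\lesssim g(t)\sqrt{rN(t,r)}+\int_0^r\ell(\rho)\,x(t,\rho)\,\dd\rho .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$. If $\partial_r\zeta=-A\zeta$, then~\eqref{eq:extension} and~\eqref{eq:coercive_r} give
\[
\partial_r\scalar{\zeta}{A\zeta}=-2\norm{A\zeta}^2+\scalar{\zeta}{(\partial_rA)\zeta}\le2c^2\ell(r)\scalar{\zeta}{A\zeta}.
\]
By the Cauchy--Schwarz inequality, $2c^2\int_0^{r_0}\ell\le2c^2\omega_*(r_0)=1$. Grönwall's inequality yields $\norm{P_t(r,\rho)}_{+,+}\lesssim1$. The adjoint solves $-\partial_\rho P_t(r,\rho)^*=A(t,\rho)P_t(r,\rho)^*$. This is the same equation with the parameter reversed, so the adjoint obeys the same bound. The first assertion follows by duality.

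We have $N=2\int_0^r\scalar{\chi}{A\chi}\,\dd\rho$, and $x(t,r)\lesssim x(t,\rho)\lesssim\norm{\psi(t)}_+$ for $\rho\le r$. This proves monotonicity and~\eqref{eq:N}.

Finally, the Schrödinger equation says that $w(t,0)=0$, and differentiation gives
\[
\partial_rw=-Aw+(i\partial_rA-\partial_tA)\chi .
\]
By Duhamel's formula in $\Hs^-$, $\norm{w(t,r)}_-\lesssim\int_0^r(g(t)+\ell(\rho))\,x(t,\rho)\,\dd\rho$. The Cauchy--Schwarz inequality and~\eqref{eq:N} now give~\eqref{eq:defect}.
\end{proof}

Next consider two regular Hamiltonians $H_1,H_2$ with the same $c,m,M,\omega$, and respective solutions $\psi_1,\psi_2$. We attach the index $j$ to the objects defined above, and put
\[
F(t)=\norm{H_1(t)-H_2(t)}_{+,-},\qquad Z=\scalar{\chi_1}{\chi_2},\qquad Q=\sqrt{N_1N_2}.
\]

\begin{lemma}\label{lem:flux}
For $t\in I$ and $0\le a<R\le r_0$,
\begin{gather}
|Z(t,R)-\scalar{\psi_1(t)}{\psi_2(t)}|\lesssim Q(t,R),\label{eq:Z_close}\\
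\int_a^R|\partial_tZ(t,r)|\,\gamma(r)\,\dd r\lesssim Q(t,R)+\int_a^R\Bigl(\frac{F(t)}r+g_1(t)+g_2(t)\Bigr)Q(t,r)\,\gamma(r)\,\dd r .\label{eq:flux}
\end{gather}
\end{lemma}

\begin{proof}
We have $|\partial_rZ|=|\scalar{\chi_1}{(A_1+A_2)\chi_2}|\lesssim x_1x_2$. Integration and~\eqref{eq:N} give~\eqref{eq:Z_close}.

In the time variable,
\[
\partial_tZ=i\scalar{\chi_1}{(A_1-A_2)\chi_2}+\scalar{w_1}{\chi_2}+\scalar{\chi_1}{w_2},
\]
and $\norm{A_1-A_2}_{+,-}\le F(t)+2\omega(r)$ by~\eqref{eq:extension}. Put $y_j=\gamma\int_0^r\ell_Tx_j$. Using~\eqref{eq:defect}, the bound $x_j\lesssim\sqrt{N_j/r}$ and $\omega\gamma\le1$, we find
\[
|\partial_tZ|\,\gamma\lesssim\Bigl(\frac Fr+g_1+g_2\Bigr)Q\gamma+x_1x_2+y_1x_2+x_1y_2 .
\]
By Lemma~\ref{lem:weight}(ii), the integral of the last three terms over $(0,R)$ is at most
\[
5\norm{x_1}_{L^2(0,R)}\norm{x_2}_{L^2(0,R)}\lesssim Q(t,R).\qedhere
\]
\end{proof}

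The following lemma takes the place of the energy estimate.

\begin{lemma}\label{lem:tail}
There is $L\ge4$, depending only on $c$, with the following property. Let $\varepsilon>0$ satisfy
\begin{equation}\label{eq:small}
e^L\Theta_{LT}(\varepsilon)\le r_0,
\end{equation}
and define $R_1\in(\varepsilon,r_0)$ by $\int_\varepsilon^{R_1}\gamma=T$. If $H$ is regular and a solution $\psi$ satisfies $\norm{\psi(s)}_+\le1$ for some $s\in I$, then
\[
\sup_{t\in I}N(t,R_1)\lesssim E(\varepsilon)\coloneqq e^{LM}\Theta_{LT}(\varepsilon).
\]
\end{lemma}

\begin{proof}
Put $W(t,R)=\int_0^RN(t,r)\gamma(r)\,\dd r$. The quotient $N(t,r)/r$ is smooth up to $r=0$, and $r\gamma(r)\le T$. Hence $W$ is $C^1$ on $I\times(0,r_0]$, and~\eqref{eq:N} gives $W(s,R)\lesssim TR$.

Apply~\eqref{eq:flux} with $H_1=H_2=H$, $\psi_1=\psi_2=\psi$ and $a=0$. Here $\partial_tZ=-\partial_tN$ and $N(t,R)=\partial_RW/\gamma(R)$. We obtain the transport inequality
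\begin{equation}\label{eq:transport}
|\partial_tW|\le K_0\Bigl(gW+\frac{\partial_RW}{\gamma(R)}\Bigr),
\end{equation}
where $K_0$ depends only on $c$.

Take $L=K_0+4$. By Lemma~\ref{lem:weight}(iii) there are $\varepsilon<R_1<R_2<R_3\le e^L\Theta_{LT}(\varepsilon)$ with
\[
\int_\varepsilon^{R_1}\gamma=\int_{R_1}^{R_2}\gamma=T,\qquad\int_{R_2}^{R_3}\gamma=K_0T .
\]
Define $R(t)\in[R_2,R_3]$ by $\int_{R(t)}^{R_3}\gamma=K_0|t-s|$. For $t>s$ we have $\dot R=-K_0/\gamma(R)$, so~\eqref{eq:transport} gives $\frac{\dd}{\dd t}W(t,R(t))\le K_0g(t)W(t,R(t))$. The case $t<s$ is symmetric. By the monotonicity of $N$ and Grönwall's inequality,
\[
T\,N(t,R_1)\le W(t,R_2)\le W(t,R(t))\le e^{K_0M}W(s,R_3)\lesssim Te^{K_0M}R_3\lesssim T\,E(\varepsilon).\qedhere
\]
\end{proof}

We can now settle the regular case.

\begin{theorem}\label{thm:regular}
Let $\omega$ be admissible.
\begin{enumerate}
\item There is $K$, depending only on $c$, such that any two regular Hamiltonians with the same $c,m,M,\omega$ satisfy
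\begin{equation}\label{eq:main}
\norm{U_1(t,s)-U_2(t,s)}_{+,-}+\norm{U_1(t,s)-U_2(t,s)}_{+,0}^2\le K(1+r_0^{-1})\,e^{KM}\,\Theta_{K|t-s|}(\varepsilon)
\end{equation}
for all $s,t\in I$, where $\varepsilon=\bigl|\int_s^t\norm{H_1(\tau)-H_2(\tau)}_{+,-}\,\dd\tau\bigr|$.
\item There is a function $b$, depending only on $c,M,\omega,T$, that is a profile for every solution $\psi$ for a regular Hamiltonian with $\norm{\psi(s)}_+\le1$ at some $s\in I$.
\end{enumerate}
\end{theorem}

\begin{proof}
For any $\varepsilon>0$ satisfying~\eqref{eq:small}, consider the average
\[
\bar Z(\tau)=\frac1T\int_\varepsilon^{R_1}Z(\tau,r)\gamma(r)\,\dd r .
\]
Since $Q$ is nondecreasing in $r$, Lemma~\ref{lem:flux} gives
\begin{equation}\label{eq:average}
\begin{aligned}
|\bar Z(\tau)-\scalar{\psi_1(\tau)}{\psi_2(\tau)}|&\lesssim Q(\tau,R_1),\\
|\bar Z'(\tau)|&\lesssim\Bigl(\frac1T+\frac{F(\tau)}\varepsilon+g_1(\tau)+g_2(\tau)\Bigr)Q(\tau,R_1).
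\end{aligned}
\end{equation}

(i) We may assume that $s,t$ are the endpoints of $I$ and that $\varepsilon=\int_IF>0$. The left side of~\eqref{eq:main} is at most $6$. So if~\eqref{eq:small} fails, the assertion holds with any $K\ge6e^L$.

Suppose that~\eqref{eq:small} holds, and that each $\psi_j$ lies in the unit ball of $\Hs^+$ at some time. Lemma~\ref{lem:tail} gives $Q(\tau,R_1)\lesssim E(\varepsilon)$. Integrating~\eqref{eq:average}, we obtain
\[
D\coloneqq|\scalar{\psi_1(t)}{\psi_2(t)}-\scalar{\psi_1(s)}{\psi_2(s)}|\lesssim(1+M)E(\varepsilon).
\]
Let $\norm{\Phi}_+,\norm{\Psi}_+\le1$ and $\psi_2=U_2(\cdot,s)\Psi$. For $\psi_1=U_1(\cdot,t)\Phi$ we have $D=|\scalar{\Phi}{(U_1(t,s)-U_2(t,s))\Psi}|$. For $\psi_1=U_1(\cdot,s)\Psi$ we have $\norm{(U_1(t,s)-U_2(t,s))\Psi}^2\le2D$. Taking suprema proves~\eqref{eq:main}.

(ii) Take $H_1=H_2=H$ and $\psi_2=\psi$, let $\varepsilon$ satisfy~\eqref{eq:small}, and put
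\[
\phi(\tau)=\frac1T\int_\varepsilon^{R_1}P_\tau(r,0)^*\chi(\tau,r)\,\gamma(r)\,\dd r .
\]
For every solution $\psi_1$ we have $\bar Z=\scalar{\psi_1}{\phi}$ and $\bar Z'=\scalar{\psi_1}{\dot\phi+iH\phi}$. Moreover, $Q(\tau,R_1)\lesssim\norm{\psi_1}\sqrt{E(\varepsilon)}$, because $N_1\le\norm{\psi_1}^2$. The value of $\psi_1$ at a given time is arbitrary, so~\eqref{eq:average} implies
\[
\sup_I\norm{\phi-\psi}\lesssim\sqrt{E(\varepsilon)},\qquad\int_I\norm{\dot\phi+iH\phi}\lesssim(1+M)\sqrt{E(\varepsilon)} .
\]
Lemma~\ref{lem:heat} and $N\le1$ give $\norm{\phi}_+\lesssim\varepsilon^{-1/2}$. Admissibility ensures that $E(\varepsilon)\to0$ as $\varepsilon\to0$. Given $\eta>0$, we can therefore choose $\varepsilon$, in terms of $\eta,c,M,\omega,T$ only, so that $\phi$ is an $\eta$-solution within distance $\eta$ of $\psi$.
\end{proof}

The main theorem removes the regularity hypothesis. Unlike~\cite[Theorem~3.10]{BLP24}, it requires neither time derivatives nor finite variation of the Hamiltonians. Existence does not follow from~\cite{Kis64,Sim71} in this generality, and is part of the conclusion.

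\begin{theorem}\label{thm:main}
Let $\omega$ be an admissible modulus.
\begin{enumerate}
\item If $H$ satisfies Assumption~\ref{ass}, then for every $s\in I$ and $\Psi\in\Hs$ there is exactly one generalised solution $t\mapsto U(t,s)\Psi$ with value $\Psi$ at $s$. The operators $U(t,s)$ are unitary, are jointly strongly continuous, and satisfy $U(t,s)U(s,r)=U(t,r)$.
\item If $H_1$ and $H_2$ satisfy Assumption~\ref{ass} with the same $c,m,M,\omega$, then for all $s,t\in I$,
\begin{multline*}
\norm{U_1(t,s)-U_2(t,s)}_{+,-}+\norm{U_1(t,s)-U_2(t,s)}_{+,0}^2\\
\le K(1+r_0^{-1})\,e^{KM}\,\Theta_{K|t-s|}\Bigl(\Bigl|\int_s^t\norm{H_1(\tau)-H_2(\tau)}_{+,-}\,\dd\tau\Bigr|\Bigr).
\end{multline*}
Here $K$ depends only on $c$, and $\omega_*(r_0)=1/(2c^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Extend $B$ and $V$ to $\R$ by their endpoint values. Convolve them with a nonnegative mollifier at scale $1/k$, and apply the truncation~\eqref{eq:truncation} with $\Pi_k=\mathbf 1_{[1,k]}(A_0)$. The resulting Hamiltonian $H^{(k)}$ satisfies Assumption~\ref{ass} with the same data, and its restriction to $\Pi_k\Hs$ is regular. Let $U^{(k)}$ be the propagator of this restriction.

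The map $H$ is norm continuous outside a countable set, and $\Pi_k\to1$ strongly in $\Hs^\pm$. Hence $H^{(k)}(t)\Phi\to H(t)\Phi$ in $\Hs^-$ for all $\Phi\in\Hs^+$ and almost every $t$.

(i) Let $\norm{\Psi}_+\le1$. By Theorem~\ref{thm:regular}(ii), the functions $U^{(k)}(\cdot,s)\Pi_k\Psi$ have a common profile $b$. By Lemma~\ref{lem:limit}, they converge uniformly to a generalised solution for $H$ with profile $b$ and value $\Psi$ at $s$.

Linearity, density and Lemma~\ref{lem:unique} give existence and uniqueness for all $\Psi\in\Hs$, and show that $U(t,s)$ is isometric. Uniqueness implies the composition law, so $U(t,s)$ is unitary. Joint strong continuity follows from $U(t,s)=U(t,t_0)U(s,t_0)^{-1}$, with $t_0\in I$ fixed, and the continuity of solutions.

(ii) The projections $\Pi_k$ are contractions in $\Hs^\pm$. By dominated convergence,
\[
\limsup_{k\to\infty}\Bigl|\int_s^t\norm{H_1^{(k)}-H_2^{(k)}}_{+,-}\Bigr|\le\Bigl|\int_s^t\norm{H_1-H_2}_{+,-}\Bigr| .
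\]
Apply Theorem~\ref{thm:regular}(i) on $\Pi_k\Hs$ and let $k\to\infty$. We have $U_j^{(k)}(t,s)\Pi_k\to U_j(t,s)$ strongly. Both norms on the left are lower semicontinuous under this convergence, and $\Theta$ is continuous and nondecreasing. The bound follows.
\end{proof}

If no rate is needed, strong convergence of the generators is enough.

\begin{proposition}\label{prop:strong}
Let $H_k$ and $H$ satisfy Assumption~\ref{ass} with the same data and an admissible $\omega$. Suppose that, for each $\Phi\in\Hs^+$, $H_k(t)\Phi\to H(t)\Phi$ in $\Hs^-$ for almost every $t$. Then $U_k(t,s)\Psi\to U(t,s)\Psi$ in $\Hs$, uniformly in $t$, for all $s\in I$ and $\Psi\in\Hs$.
\end{proposition}

\begin{proof}
If $\norm{\Psi}_+\le1$, the preceding proof shows that the solutions $U_k(\cdot,s)\Psi$ have a common profile, so Lemma~\ref{lem:limit} applies. The general case follows by linearity, density and unitarity.
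\end{proof}

When $V=0$, the classical energy argument is available and gives an explicit constant. It should be compared with the constant $c^{11}e^{2c^2M}$ of~\cite{BLP24}.

\begin{proposition}\label{prop:BV}
Let $H_1,H_2$ satisfy~\eqref{eq:coercive} with the same constants and have total variation at most $M$. Then $U_j(\cdot,s)\Psi$ is a weak solution for every $\Psi\in\Hs^+$, and
\[
\norm{U_1(t,s)-U_2(t,s)}_{+,-}\le c^4e^{c^2M/2}\Bigl|\int_s^t\norm{H_1(\tau)-H_2(\tau)}_{+,-}\,\dd\tau\Bigr| .
\]
\end{proposition}

\begin{proof}
Theorem~\ref{thm:main} applies with $V=0$ and $\omega(r)=r$. Suppose first that the Hamiltonians are regular. For $\theta\in[0,1]$, let $G_\theta=(1-\theta)H_1+\theta H_2$, with propagator $Y_\theta$. Then $G_\theta$ satisfies~\eqref{eq:coercive}, and $g_\theta=\norm{\dot G_\theta}_{+,-}$ has integral at most $M$.

Along a solution, $\mathcal E=\scalar{\psi}{(G_\theta+m)\psi}$ satisfies $|\dot{\mathcal E}|\le c^2g_\theta\mathcal E$. Thus
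\[
\norm{Y_\theta(t,s)}_{+,+}=\norm{Y_\theta(s,t)}_{-,-}\le c^2\exp\Bigl(\frac{c^2}2\Bigl|\int_s^tg_\theta\Bigr|\Bigr).
\]
Insert this in
\[
\partial_\theta Y_\theta(t,s)=-i\int_s^tY_\theta(t,\tau)\bigl(H_2(\tau)-H_1(\tau)\bigr)Y_\theta(\tau,s)\,\dd\tau
\]
and integrate over $\theta$. This proves the bound in the regular case. The approximation in the proof of Theorem~\ref{thm:main}, together with the last assertion of Lemma~\ref{lem:limit}, gives both claims in general.
\end{proof}

\subsection{Optimality}

Now let $\omega$ be any modulus. We shall drive a state through the energies $2^n$ by resonant pulses. To obtain the speed $\omega_*$ rather than $\omega$, each transition passes through a superposition of high energies, which the next lemma provides.

\begin{lemma}\label{lem:level}
Let $0<R\le1$ and $\beta=R/\min\{1,\omega_*(R)\}$. There are a separable Hilbert space, a bounded self-adjoint operator $D\ge1/R$ on it, and a unit vector $\xi$ such that
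\[
\norm{D^{-1/2}\xi}\le\frac{3\beta}{\sqrt R}\,\omega(R),\qquad\norm{D^{-1/2}(e^{-ihD}-1)\xi}\le\frac{6\beta}{\sqrt R}\,\omega(h)\quad(h\ge0).
\]
\end{lemma}

\begin{proof}
The function $q(v)=\omega(\min\{\sqrt v,R\})^2$ is nondecreasing, and $q(v)/v$ is nonincreasing. Hence $\bar q(v)=\inf_{z>0}(1+v/z)q(z)$ satisfies $q\le\bar q\le2q$. The function $\bar q$ is concave, tends to $0$ at $0$, and is constant on $[R^2,\infty)$. It is therefore the integral of $\min\{v,z\}$ against the positive measure $-\bar q''(\dd z)$ on $(0,R^2]$.

Substituting $v=h^2$ and $z=\rho^2$, we obtain a positive measure $\nu$ on $(0,R]$, finite on compact subsets, with
\begin{equation}\label{eq:nu}
\omega(\min\{h,R\})^2\le\int\min\{h,\rho\}^2\,\dd\nu(\rho)\le2\,\omega(\min\{h,R\})^2 .
\end{equation}
Divide the first inequality by $h^2$ and integrate over $h>0$. This gives $2\int\rho\,\dd\nu\ge S(R)\ge R/\beta^2$. So there is $\delta>0$ such that
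\[
\sigma\coloneqq\int_{[\delta,R]}\rho\,\dd\nu\ge\frac R{4\beta^2}.
\]
On $L^2([\delta,R],\sigma^{-1}\rho\,\dd\nu)$, let $D$ be multiplication by $1/\rho$ and let $\xi=1$. By~\eqref{eq:nu} and $|e^{-ih/\rho}-1|\le2\min\{h,\rho\}/\rho$,
\[
\norm{D^{-1/2}\xi}^2\le\frac{2\omega(R)^2}\sigma\le\frac{8\beta^2}R\,\omega(R)^2,\qquad\norm{D^{-1/2}(e^{-ihD}-1)\xi}^2\le\frac{8\omega(h)^2}\sigma\le\frac{32\beta^2}R\,\omega(h)^2 .\qedhere
\]
\end{proof}

For $R=2^{-n}$, denote the objects in Lemma~\ref{lem:level} by $\beta_n$, $\mathcal K_n$, $D_n$ and $\xi_n$. For the rest of this section take
\begin{equation}\label{eq:model}
\Hs=\bigoplus_{n\ge0}(\mathbb Ce_n\oplus\mathcal K_n),\qquad A_0e_n=2^ne_n,\qquad A_0|_{\mathcal K_n}=D_n,
\end{equation}
where the $e_n$ are unit vectors.

Let $u,v$ be distinct members of $\{e_n,\xi_n:n\ge0\}$, and write $u(t)=e^{-itA_0}u$ and $v(t)=e^{-itA_0}v$. A \emph{pulse from $u$ to $v$} of duration $\tau$ is the function $a(t)X(t)$, where
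\[
X(t)=i\,|v(t)\rangle\langle u(t)|-i\,|u(t)\rangle\langle v(t)|
\]
and $a$ is a symmetric tent function of height $\pi/\tau$ on an interval of length $\tau$. Thus $\int a=\pi/2$. With $\vartheta(t)=\int_{-\infty}^ta$, the function
\[
\cos\vartheta(t)\,u(t)\pm\sin\vartheta(t)\,v(t)
\]
is a weak solution for $A_0\pm aX$. So the pulse carries $u(t)$ exactly to $v(t)$, and its negative carries $u(t)$ to $-v(t)$.

At level $n$ we use two types of pulses, named after the two terms in (A2):
\begin{itemize}[nosep]
\item \emph{type $B$}: $\{u,v\}=\{e_n,e_{n+1}\}$ and $\tau=200\cdot2^{-n}$;
\item \emph{type $V$}: $\{u,v\}=\{e_n,\xi_n\}$ or $\{e_{n+1},\xi_n\}$, and $\tau=200\beta_n$.
\end{itemize}

\begin{lemma}\label{lem:pulse}
Suppose that $\omega(2^{-n})\le1$. Every pulse at level $n$ satisfies $\norm{aX}_{+,-}\le1/2$ and $\int\norm{aX}_{+,-}\le\pi2^{-n-1}$. A pulse of type $B$ has total variation at most $2$. A pulse of type $V$ has modulus of continuity at most $\omega/2$ on $\R$.
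\end{lemma}

\begin{proof}
Put $R=2^{-n}$. The vectors $u(t),v(t)$ are orthogonal in $\Hs^-$, so $\norm{X}_{+,-}=\norm{u}_-\norm{v}_-\le R$. This gives the integral bound.

For type $B$ we have $\norm{aX}_{+,-}\le\pi/200$ and $\norm{\dot X}_{+,-}\le2^nR=1$. The variation is therefore at most $2\pi/200+\pi/2<2$.

For type $V$, by symmetry, let $u\in\{e_n,e_{n+1}\}$ and $v=\xi_n$. Then $\norm{u(t+h)-u(t)}_-\le2\sqrt R\min\{1,h/R\}$. Since $\min\{1,h/R\}\,\omega(R)\le\omega(h)$, Lemma~\ref{lem:level} gives
\[
\norm{X}_{+,-}\le3\beta_n\omega(R),\qquad\norm{X(t+h)-X(t)}_{+,-}\le24\beta_n\omega(h).
\]
As $\tau\ge2R$, we also have $|a(t+h)-a(t)|\le(\pi/\tau)\min\{1,h/R\}$. Thus $\norm{aX}_{+,-}\le3\pi/200$, and the modulus of $aX$ is at most $27\pi\omega/200\le\omega/2$.
\end{proof}

Consider $H=A_0+(\text{a sum of such pulses on non-overlapping intervals})$. It satisfies (A1) with $c=\sqrt2$ and $m=0$. The sum of its pulses of type $V$ has modulus $\omega$, since at most two pulses contribute to any increment. Hence (A2) holds with $M$ equal to twice the number of pulses of type $B$.

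A \emph{step} at level $n$ transfers $e_n$ to $e_{n+1}$, or back. A step of type $B$ consists of one pulse. A step of type $V$ consists of two pulses through $\xi_n$, and lasts $400\beta_n$.

For $p\le q$, a \emph{round trip} starts at time $0$, climbs by consecutive steps at levels $p,\dots,q$, and then descends by steps of the same types. Let $H_1$ be its Hamiltonian, and obtain $H_2$ by changing the sign of one pulse at level $q$. Both are Lipschitz in time, so they have propagators by Proposition~\ref{prop:BV}. If $T$ is at least the duration of the trip, then $U_1(T,0)e_p=e^{-iT2^p}e_p=-U_2(T,0)e_p$. Therefore
\begin{equation}\label{eq:trip}
\begin{gathered}
\int_0^T\norm{H_1-H_2}_{+,-}\le\pi2^{-q},\\
\min\bigl\{\norm{U_1(T,0)-U_2(T,0)}_{+,-},\ \norm{U_1(T,0)-U_2(T,0)}_{+,0}^2\bigr\}\ge2^{1-p}.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:optimal}
Let $\omega$ be a modulus and let $T>0$. Consider Assumption~\ref{ass} on the scale~\eqref{eq:model}, with $I=[0,T]$, $c=\sqrt2$ and $m=0$.
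\begin{enumerate}
\item Suppose that $\omega$ is not admissible, and let $M=0$. There are a Hamiltonian in the class and $\Psi\in\Hs^+$ such that no generalised solution on $I$ starts at $\Psi$. The class also contains pairs of Lipschitz Hamiltonians whose $L^1$ distance tends to zero while $\norm{U_1(T,0)-U_2(T,0)}_{+,-}$ stays bounded away from zero.
\item Suppose that $\omega$ is admissible. Let $M\ge0$ and $\kappa=1/3200$. For every sufficiently small $\varepsilon>0$, the class contains $H_1,H_2$ with $\int_0^T\norm{H_1-H_2}_{+,-}\le\varepsilon$ and
\[
\min\bigl\{\norm{U_1(T,0)-U_2(T,0)}_{+,-},\ \norm{U_1(T,0)-U_2(T,0)}_{+,0}^2\bigr\}\ge\kappa\,e^{\kappa M}\,\Theta_{\kappa T}(\varepsilon).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\omega_*$ is nondecreasing,
\begin{equation}\label{eq:dyadic}
\frac{2^{-n}}{\omega_*(2^{-n})}\le2\int_{2^{-n-1}}^{2^{-n}}\frac{\dd r}{\omega_*(r)} .
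\end{equation}

(i) We have $\beta_n\le2^{-n}+2^{-n}/\omega_*(2^{-n})$, so $\sum\beta_n<\infty$ by~\eqref{eq:dyadic}. Choose $p$ with $\omega(2^{-p})\le1$ and $800\sum_{n\ge p}\beta_n\le T$.

Concatenate ascending steps of type $V$ at all levels $n\ge p$, starting at time $0$. Their final times $t_n$ converge to a point of $I$. By uniqueness on $[0,t_n]$, a generalised solution starting at $e_p$ would satisfy $\psi(t_n)=e^{-it_nA_0}e_{n+1}$. These vectors are orthonormal, which contradicts the continuity of $\psi$.

For the second assertion, use round trips of type $V$ with the same $p$, and let $q\to\infty$ in~\eqref{eq:trip}.

(ii) Choose the integer $q$ with $\varepsilon/2<\pi2^{-q}\le\varepsilon$. Put $\theta=\Theta_{\kappa T}(2^{-q-1})$, and choose the integer $p'\le q+1$ with $\theta/2<2^{-p'}\le\theta$. Set $j=\lfloor M/4\rfloor$ and $p=p'-j$. By admissibility, $p\to\infty$ as $\varepsilon\to0$. We may thus assume that
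\[
p\ge0,\qquad\omega_*(2^{-p})\le1,\qquad800\cdot2^{-p}\le T/2 .
\]

If $p\le q$, take a round trip with steps of type $B$ at levels $p\le n<p'$ and of type $V$ at levels $p'\le n\le q$. The steps of type $B$ have total variation at most $4j\le M$ and total duration at most $800\cdot2^{-p}\le T/2$. By~\eqref{eq:dyadic}, the steps of type $V$ have total duration
\[
800\sum_{n=p'}^q\beta_n\le1600\int_{2^{-q-1}}^\theta\frac{\dd r}{\omega_*(r)}=1600\,\kappa T=\frac T2 .
\]
So $H_1,H_2$ belong to the class and~\eqref{eq:trip} holds.

If $p=q+1$, take $H_1=A_0$ and $H_2=(1+\pi2^{-p}/T)A_0$. These belong to the class, and again $U_2(T,0)e_p=-U_1(T,0)e_p$. So~\eqref{eq:trip} holds in this case too.

Finally, $2^{-q-1}>\varepsilon/(4\pi)$, and~\eqref{eq:theta_scaling} gives
\[
2^{1-p}=2^{j+1}2^{-p'}\ge2^{M/4}\,\frac\theta2\ge\frac{2^{M/4}}{8\pi}\,\Theta_{\kappa T}(\varepsilon)\ge\kappa e^{\kappa M}\Theta_{\kappa T}(\varepsilon).\qedhere
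\]
\end{proof}

The same construction shows that $M$ must include the jumps.

\begin{proposition}\label{prop:jumps}
For every $L>0$ there are two piecewise constant Hamiltonians on $[0,200]$ that violate~\eqref{eq:BLP} and satisfy~\cite[Assumption~3.4]{BLP24} with, in the notation of that paper, $m=1$, $c=\sqrt2$ and $M=0$. Hence the constant in~\cite[Theorem~3.10]{BLP24} cannot depend on those parameters alone.
\end{proposition}

\begin{proof}
Work on the closed span of $\{e_n\}_{n\ge2}$, and take a round trip of type $B$ with $p=2$. It lasts at most $T=200$. Replace $H_1,H_2$ by the step functions $G_1,G_2$ that take their values at the left endpoints of a common partition of $[0,T]$.

The pulses act in a finite-dimensional subspace that reduces $A_0$. By Duhamel's formula, the propagators of $G_j$ converge in norm to those of $H_j$ as the mesh tends to zero. For a fine partition, \eqref{eq:trip} shows that $\int_0^T\norm{G_1-G_2}_{+,-}\le4\cdot2^{-q}$, while the two propagators are at distance at least $1/4$ in $\norm{\cdot}_{+,-}$. The ratio is at least $2^{q-4}$, and $q$ is arbitrary.

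Finally, $G_j(0)=A_0$ and $2\le A_0/2\le G_j\le2A_0$. So the Hamiltonians $G_j-2$ satisfy the cited assumption with $m=1$ and $c=\sqrt2$. The constant $M$ of that paper integrates the derivative only between the jumps, and is therefore zero.
\end{proof}

\begin{remark}
The gap is in the proof of~\cite[Lemma~3.8]{BLP24}, where the energy estimate is extended from one interval of differentiability to the whole of $I$. The norm defined by $H(t)$ changes at each jump, and these changes accumulate.
\end{remark}

\section{Applications to Quantum Control}\label{sec:control}

We apply the preceding results to the form-linear systems of~\cite{BLP24}.

\begin{definition}
Let $\Hs$ be infinite-dimensional, let $H_0\ge0$ be self-adjoint with compact resolvent, and put $A_0=H_0+1$. Let $H_1,\dots,H_p\in\mathcal B(\Hs^+,\Hs^-)$ be Hermitian, and let $\mathcal U\subset\R^p$ be compact and convex. These data define a \emph{form-linear control system} if
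\[
H_{\mathbf u}=H_0+\sum_{i=1}^pu_iH_i
\]
satisfies~\eqref{eq:coercive} uniformly for $\mathbf u\in\mathcal U$. By rescaling, we assume that $\norm{\sum_iu_iH_i}_{+,-}\le|\mathbf u|$ for all $\mathbf u\in\R^p$.
\end{definition}

Fix an admissible modulus $\omega$. Let $\mathcal C=\mathcal C(T,M,\omega)$ be the set of controls $\mathbf u\colon[0,T]\to\mathcal U$ of the form $\mathbf v+\mathbf w$, where $\mathbf v$ has variation at most $M$ and $\mathbf w$ has modulus $\omega$. By Theorem~\ref{thm:main}, each such control defines a propagator $U_{\mathbf u}$.

The first result extends~\cite[Theorem~4.5]{BLP24} from piecewise constant controls to $\mathcal C$, and gives a rate in the norm of $\Hs$.

\begin{theorem}\label{thm:smooth}
For every $\mathbf u\in\mathcal C$ and $h>0$ there is $\mathbf u_h\in C^\infty([0,T],\mathcal U)$ such that
\[
\norm{U_{\mathbf u}(T,0)-U_{\mathbf u_h}(T,0)}_{+,0}^2\le K(1+r_0^{-1})\,e^{KM}\,\Theta_{KT}\bigl(Mh+T\omega(h)\bigr).
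\]
In particular, a state that can be approximately reached with controls in $\bigcup_{T,M}\mathcal C(T,M,\omega)$ can be approximately reached with smooth controls.
\end{theorem}

\begin{proof}
Extend $\mathbf u$ by its endpoint values, and convolve it with a nonnegative mollifier supported in $[-h,h]$. Then $\mathbf u_h\in\mathcal C$ and $\norm{\mathbf u-\mathbf u_h}_{L^1(0,T)}\le Mh+T\omega(h)$. Theorem~\ref{thm:main} gives the bound. By density and unitarity, $U_{\mathbf u_h}(T,0)\to U_{\mathbf u}(T,0)$ strongly as $h\to0$.
\end{proof}

Let $\Pi_n$ now denote the projection onto the first $n$ eigenvectors of $H_0$, and let $U^n_{\mathbf u}$ be the propagator of $\Pi_nH_{\mathbf u(t)}\Pi_n$ on $\Pi_n\Hs$. The next result requires no compactness of the interactions and no commutator estimates.

\begin{theorem}\label{thm:galerkin}
For every $\Phi\in\Hs$,
\[
\lim_{n\to\infty}\ \sup_{\mathbf u\in\mathcal C}\ \sup_{0\le t\le T}\norm{U^n_{\mathbf u}(t,0)\Pi_n\Phi-U_{\mathbf u}(t,0)\Phi}=0 .
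\]
Moreover, the reachable set $\{U_{\mathbf u}(t,0)\Phi:\mathbf u\in\mathcal C,\ 0\le t\le T\}$ is compact in $\Hs$.
\end{theorem}

\begin{proof}
Take any sequences $n_k\to\infty$ and $\mathbf u_k=\mathbf v_k+\mathbf w_k\in\mathcal C$. We may assume that $\mathbf w_k(0)=0$. By the theorems of Helly and Arzelà--Ascoli, a subsequence of $\mathbf u_k$ converges pointwise to some $\mathbf u\in\mathcal C$.

The Hamiltonians $H_{\mathbf u_k}$ and their truncations~\eqref{eq:truncation} by $\Pi_{n_k}$ satisfy Assumption~\ref{ass} with common data. Along the subsequence, both converge strongly to $H_{\mathbf u}$ at every time. By Proposition~\ref{prop:strong} and $\Pi_{n_k}\Phi\to\Phi$, both $U_{\mathbf u_k}(t,0)\Phi$ and $U^{n_k}_{\mathbf u_k}(t,0)\Pi_{n_k}\Phi$ converge to $U_{\mathbf u}(t,0)\Phi$, uniformly in $t$. Since the sequences were arbitrary, the first assertion follows. Extracting a convergent subsequence of times as well gives the second.
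\end{proof}

\begin{corollary}\label{cor:galerkin}
Suppose that $U^n_{\mathbf u_n}(t_n,0)\Pi_n\Phi\to\Psi$ for some $\mathbf u_n\in\mathcal C$ and $t_n\in[0,T]$. Then $U_{\mathbf u}(t,0)\Phi=\Psi$ for some $\mathbf u\in\mathcal C$ and $t\in[0,T]$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:galerkin}, $\Psi$ lies in the closure of the reachable set, and that set is compact.
\end{proof}

The compactness argument follows Ball, Marsden and Slemrod~\cite{BMS82}, and Boussaïd, Caponigro and Chambrion~\cite{BCC20}, who apply it to controls of bounded variation with a constant operator domain. The new input is Proposition~\ref{prop:strong}.

\section{Final Remarks}\label{sec:remarks}

Theorems~\ref{thm:main} and~\ref{thm:optimal} together treat every modulus. Existence and stability hold throughout the class of Assumption~\ref{ass}, on every scale of Hilbert spaces, exactly when~\eqref{eq:osgood} holds. The worst error for small $\varepsilon$ is then $e^M\Theta_T(\varepsilon)$, up to constant factors in front and in $M$ and $T$.

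In particular, the linear bound~\eqref{eq:BLP} cannot hold on the class of any non-Lipschitz modulus. For admissible $\omega$, the definition of $\Theta$ gives $\log(\Theta_\tau(\varepsilon)/\varepsilon)\ge\tau\,\ell(\Theta_\tau(\varepsilon))$. For $\tau>0$ this tends to infinity as $\varepsilon\to0$ whenever $\ell$ is unbounded.

Theorem~\ref{thm:main} needs no spatial regularity. It applies, for example, to $H(t)=-\operatorname{div}(a(t,x)\nabla)$ with form domain $H^1_0(\Omega)$ on any open set $\Omega\subset\R^d$. The Hermitian matrix $a$ need only be bounded, uniformly elliptic, measurable in $x$, and log-Lipschitz in $t$ uniformly in $x$. The examples of Theorem~\ref{thm:optimal} are abstract, and we do not claim that~\eqref{eq:osgood} is necessary within this class of differential operators.

Finally, the proof of the Lie--Galerkin results in~\cite[Theorems~4.7 and~4.8]{BLP24} uses $M=0$ for piecewise constant controls, so it is affected by Proposition~\ref{prop:jumps}. Corollary~\ref{cor:galerkin} transfers reachability from the finite-dimensional systems under different hypotheses, namely bounds on the time and on the regularity of the controls. We do not decide whether an $L^1$ bound on the controls and compactness of the interactions suffice for approximate controllability.

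\end{document}
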